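\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{\textbf{Proof : }}{ $\Box$\bigskip}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\B}{\mathbf B}
\newcommand{\Mod}{\mathrm{Mod}^\dagger_{\mathrm{fp}}}

\title{\textsc{Coefficients on the overconvergent site\\ by Newton's method}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Le Stum's theorem identifying overconvergent isocrystals with finitely presented modules on the overconvergent site.
The geometric input is Newton's iteration and the valuative criterion of properness.
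No fibration theorem is needed, nor the theory of smooth or boundaryless morphisms of Berkovich spaces.

\medskip\noindent
Mathematics Subject Classification: 14F30, 14G22
\end{abstract}

\tableofcontents

\section*{Introduction}

The coefficients of rigid cohomology were defined by Berthelot \cite{Berthelot96} as modules with a connection near the tube of a variety $X$ in an auxiliary formal scheme $P$.
Le Stum showed that they are the finitely presented modules on a ringed site $\mathrm{AN}^\dagger(X/S)$ which depends only on $X$ and on the base $S$ (\cite{LeStum06}, see also \cite{LeStum11}).

Here is the precise result (\cite{LeStum06}, Theorem 9.12 and Proposition 9.14).
The ground field has characteristic zero, and $X \subset P$ is a good embedding into a formal $S$-scheme, proper and smooth at $X$.
Then realization on $P$ is an equivalence from finitely presented $\cO^\dagger_{X/S}$-modules to coherent modules with an overconvergent integrable connection, and sections correspond to horizontal sections.
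For $P$ quasi-compact, one deduces $\Mod(X/S) \simeq \mathrm{Isoc}^\dagger(X/S)$.
These statements are Theorem \ref{main} and Corollary \ref{isoc} below. We do not need $P$ to be admissible.

Two steps are not formal.
One must show that every object of the site maps locally to $(X, P_K)$, and that horizontal maps commute with Taylor isomorphisms.
In \cite{LeStum06}, the first step uses Temkin's description of the relative interior \cite{Temkin00}, Ducros' results on flatness and quasi-smoothness \cite{Ducros03}, Berkovich's results on germs of smooth morphisms and on \'etale maps of tubes \cite{Berkovich93, Berkovich99}, and the openness of flat morphisms without boundary.
The second uses the fibration of tubes in polydiscs.
The more recent treatment of locally noetherian formal schemes \cite{LeStum17, LeStum22} goes through the strong fibration theorem, whose classical proof requires blowing up and Chow's lemma (\cite{Berthelot96}, 1.3; \cite{LeStum07}, section 1).
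Over a discretely valued field, Qin \cite{Qin26} has given another intrinsic description of isocrystals, based on solid modules and analytic stacks.

We obtain both steps from one elementary fact: Newton's iteration retracts a neighborhood of a smooth subspace of a closed polydisc onto that subspace.
To extend a point of $P_K$ to a germ of a morphism, we approximate its coordinates by germs of functions and retract.
The approximations might leave the polydisc, and the valuative criterion shows that they do not.
To prove an identity on the tube of the diagonal, we join each point to the diagonal by a straight line and retract.
What remains is that a power series in one variable with zero coefficients is zero.

The plan (covering, descent, stratifications) and the dictionary of section \ref{coh} are Le Stum's, but no lemma of \cite{LeStum06} is assumed.
The tools also have a history.
Lemma \ref{newton} is a form of Hensel's lemma, close to the tubular neighborhoods of Kiehl \cite{Kiehl67} and to Elkik \cite{Elkik73}.
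Lemma \ref{integral} comes from Berkovich's study of the relative interior (\cite{Berkovich90}, 2.5), and Lemma \ref{bounded} is the small part of Temkin's criterion that we need.
Approximation by germs appears in \cite{Berkovich93}, 3.7 and \cite{LeStum06}, Lemma 2.9; compare also \cite{Vezzani15}.
Homotopies between lifts go back to Monsky and Washnitzer \cite{MW68}; see also \cite{CCMT17}.
Our contribution is to show that these elementary tools suffice.

\section*{Conventions}

The field $K$ is complete for a non-trivial ultrametric absolute value, $\mathcal V$ is its ring of integers and $k$ its residue field.
Its characteristic is arbitrary until section \ref{conn}.
Formal schemes are locally finite unions of affine formal schemes topologically of finite presentation over $\mathcal V$.
Analytic spaces are strict Berkovich spaces, $\cH(x)$ is the completed residue field at $x$, and $\B^n_V$ is the closed unit polydisc over $V$.
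A closed subspace is one defined by a coherent ideal.
The letter $L$ stands for a complete extension of $K$, with residue field $\tilde L$.

\section{Formal embeddings}

A \emph{formal embedding} $X \subset P$ is an immersion of a $k$-scheme into a formal scheme, and $\bar X$ denotes the closure of $X$ in $P_k$.
A point $x \in P_K$ has a specialization $\tilde x \in P_k$, and an $L$-point $a$ has a reduction $\tilde a \in P_k(\tilde L)$.
The \emph{tube} $\tube{X}_P$ consists of the points that specialize into $X$.

An analytic space is \emph{good} at a point if this point has an affinoid neighborhood.
The embedding is \emph{good} if $P_K$ is good at each point of the tube.
A morphism $P \to Q$ is \emph{proper at} $\xi \in P_k$ if $\overline{\{\xi\}} \to Q_k$ is proper.
It is proper (resp. smooth) \emph{at $X$} if it is so at each point of $X$.
Properness at $X$ implies that $\bar X$ is separated over $Q_k$, because its irreducible components are.

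We use freely the description of coherent sheaves on an affinoid space by finite modules, and the following foundational facts.

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The space $P_K$ is Hausdorff. Tubes are analytic domains, and the tube of a closed subset is open.
Each $x \in P_K$ has a neighborhood which is a finite union of generic fibres of affine open subsets containing $\tilde x$ (\cite{Berkovich94}, section 1).
\item A morphism whose image lies in an analytic domain factors through it.
The algebra of an affinoid domain of $\mathcal M(A)$ is flat over $A$ (\cite{Berkovich90}, 2.2.4).
Hence, if $V$ is good at a point $z$ of an affinoid domain $Z$, then $\cO_{V,z} \to \cO_{Z,z}$ is faithfully flat.
\item If $K\{T_1, \ldots, T_n\} \to A$ is surjective, any $g \in A$ with $|g| \leq 1$ on $\mathcal M(A)$ is integral over $\mathcal V\{T_1, \ldots, T_n\}$ (\cite{BGR84}, 6.3.5, Theorem 1).
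\end{enumerate}

For $V$ affinoid, we call a closed subspace $W \subset \B^n_V$ \emph{standard} if it is defined by equations $f = (f_1, \ldots, f_e)$ such that some $e \times e$ minor of the Jacobian matrix $\partial f$ is invertible on $W$.
We define standard closed formal subschemes of $\widehat{\mathbf A}^n_Q$, for $Q$ affine, in the same way.
By the Jacobian criterion, if $P \to Q$ is smooth at $\xi$, some affine neighborhood $P_0$ of $\xi$ has a standard embedding $P_0 \subset \widehat{\mathbf A}^n_{Q_0}$ with $Q_0$ affine open in $Q$.
We call this a \emph{chart} at $\xi$.

\section{Geometric results}

The first two lemmas express smoothness and the next two express properness.

\begin{lem} \label{newton}
If $W \subset \B^n_V$ is standard, there are an open neighborhood $N$ of $W$ in $\B^n_V$ and a $V$-morphism $r : N \to W$ which is the identity on $W$.
For the generic fibre of a chart $P_0 \subset \widehat{\mathbf A}^n_{Q_0}$, one may take for $N$ the tube of $P_{0k}$, and then $\widetilde{r(a)} = \tilde a$ for every $L$-point $a$ of $N$.
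\end{lem}

\begin{pf}
Write $V = \mathcal M(A)$, fix a residue norm on $A$ and give $A\{T\}$ the Gauss norm.
We view $f$ as a column.
There are matrices $M, H_1, \ldots, H_e$ over $A\{T\}$ such that $\partial f \cdot M = 1 - \sum f_j H_j$.
Let $c \geq 1$ bound the norms of the entries of $f$, $M$ and the $H_j$.
For $\rho < c^{-3}$ in $\sqrt{|K^\times|}$, let $C = A\{T, \rho^{-1}T'\}/(T' - f)$ be the algebra of the domain $\{|f| \leq \rho\}$, with the quotient norm.

If $b \in C^n$ satisfies $\|b\| \leq 1$ and $\|f(b)\| \leq \rho$, set $b' = b - M(b) f(b)$.
Then $\|b' - b\| \leq c\|f(b)\| < 1$, and Taylor's formula gives
$$
f(b') = \sum f_j(b) H_j(b) f(b) + R, \qquad \|R\| \leq c\|b' - b\|^2.
$$
Therefore $\|f(b')\| \leq c^3 \rho \|f(b)\|$.
Starting from $b = T$, the iteration converges to a zero of $f$ within distance $c\rho$ of $T$.
This zero is a $V$-morphism $\{|f| \leq \rho\} \to W$.
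It is the identity on $W$, where the iteration is constant.
The recursion does not depend on $\rho$, so these morphisms glue on $N = \{|f| < c^{-3}\}$.

For a chart, use the norm coming from a presentation of $\cO(Q_0)$ and choose $M$ and the $H_j$ over $\cO(Q_0)\{T\}$.
Then $c = 1$ is allowed, which gives the last assertion.
\end{pf}

The generic fibre of a chart at $\tilde y$ need not be a neighborhood of $y$. This is why we need the next lemma.

\begin{lem} \label{standard}
Let $v : P \to Q$ be a morphism, $y \in P_K$ and $x = v_K(y)$.
Assume that $v$ is smooth at $\tilde y$ and that $P_K$ and $Q_K$ are good at $y$ and $x$.
Then $y$ and $x$ have affinoid neighborhoods $W$ and $V$ with a standard $V$-embedding $W \subset \B^n_V$.
\end{lem}

\begin{pf}
Start with any affinoid neighborhoods such that $v_K(W) \subset V$ and any closed $V$-embedding $W \subset \B^n_V$, with ideal $J$.
Let $W'$ be defined by $J^2$; it has the same points as $W$.
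Choose a chart $P_0$ at $\tilde y$ and a rational domain $Z$ of $W$ with $y \in Z \subset P_{0K}$.
Let $Z'$ be the rational domain of $W'$ with the same points.

Lift the coordinates of $Z \to P_{0K}$ to functions on $Z'$ and apply the retraction of the chart.
This extends the inclusion of $Z$ to a $Q_K$-morphism $Z' \to P_{0K}$ with image $Z$.
We have thus obtained a $V$-retraction $\pi : Z' \to Z$.
The functions $g_i = T_i - \pi^* T_i$ lie in the square zero ideal $J\cO(Z')$, which is $J/J^2 \otimes \cO(Z)$ by (b).
For $f \in J$, we have on $Z'$
$$
0 = f(T - g) = f - \sum g_i \, \partial f/\partial T_i .
$$
Hence $f \mapsto df(y)$ is injective on $J \otimes \cH(y)$.

Let $f_1, \ldots, f_e \in J$ give a basis of $J \otimes \cH(y)$.
Some $e \times e$ minor $\Delta$ of their Jacobian matrix is then non-zero at $y$.
By Nakayama's lemma, there is a multiple $h \in \cO(\B^n_V)$ of $\Delta$ with $h(y) \neq 0$ and $hJ \subset (f_1, \ldots, f_e)$.
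After scaling, $|h(y)| > 1$.
The neighborhood $W \cap \{|h| \geq 1\}$ of $y$ is defined in $\B^{n+1}_V$ by $f_1, \ldots, f_e, hT_{n+1} - 1$, and the minor $\Delta h$ is invertible on it.
\end{pf}

\begin{lem} \label{integral}
Let $P$ be an affine formal scheme, $y \in P_K$, and $W \ni y$ a closed subspace of a neighborhood of $y$.
If $g \in \cO(W)$ and $|g| \leq 1$ on $W$, then $\widetilde{g(y)}$ is integral over the image of $\cO(P)$ in $\widetilde{\cH(y)}$.
\end{lem}

\begin{pf}
The Laurent domains $\{|\varphi_i| \leq 1, |\psi_j| \geq 1\}$ with $|\varphi_i(y)| < 1 < |\psi_j(y)|$ form a basis of neighborhoods of $y$, so we may assume that $W$ is a closed subspace of one of them.
Then $\cO(W)$ is a quotient of a Tate algebra whose variables map to topological generators of $\cO(P)$, to the $\varphi_i$ and to the $1/\psi_j$.
Take an integral equation for $g$ as in (c) and reduce it at $y$.
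The $\varphi_i$ and the $1/\psi_j$ reduce to zero.
\end{pf}

\begin{lem} \label{bounded}
Let $v : P \to Q$ be proper at $\tilde y$, where $y \in P_K$, and let $x = v_K(y)$.
Let $g$ be an analytic function with $|g| \leq 1$ on a neighborhood of $y$.
If $b \in \cO_{Q_K,x}$ satisfies $|b(x) - g(y)| < 1$, then $|b| \leq 1$ on a neighborhood of $x$.
\end{lem}

\begin{pf}
By (a), it is enough to prove the bound near $x$ in $Q_{1K}$, for each affine open subset $Q_1$ containing $\tilde x$.
Let $R$ be a valuation ring of $\widetilde{\cH(y)}$ containing the image of $\cO(Q_1)$.
By the valuative criterion for $\overline{\{\tilde y\}} \to Q_k$, it has a center in some affine open subset $P_1$ of $P$.
This means that $\tilde y \in P_1$ and that $R$ contains the image of $\cO(P_1)$.
Lemma \ref{integral}, applied to $P_1$, shows that $\widetilde{g(y)} \in R$.

Since this holds for all $R$, the element $\widetilde{b(x)} = \widetilde{g(y)}$ is integral over $\cO(Q_1)$.
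So there is a monic polynomial $F$ over $\cO(Q_1)$ with $|F(b)| < 1$ at $x$.
This strict inequality persists near $x$ in $Q_{1K}$, and it forces $|b| \leq 1$.
\end{pf}

We can now prove the local section theorem (\cite{LeStum06}, Theorem 2.10).

\begin{thm} \label{section}
Let $U \subset P$ and $U \subset Q$ be good embeddings, and $v : P \to Q$ a morphism which induces the identity on $U$ and is proper and smooth at $U$.
Then, near any $x \in \tube{U}_Q$, the morphism $v_K$ has a section $s$ such that $\widetilde{s(a)} = \tilde a$ for all $L$-points $a$ of $\tube{U}_Q$ in its domain.
\end{thm}

\begin{pf}
The point $x$ reduces to an $\widetilde{\cH(x)}$-point of $U \subset P$.
Lift its coordinates in a chart to $\cH(x)$ and apply the retraction of the chart.
We obtain a point $y \in \tube{U}_P$ over $x$ with $\cH(y) = \cH(x)$.

Take $W \subset \B^n_V$ as in Lemma \ref{standard} and $r : N \to W$ as in Lemma \ref{newton}.
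If $\bar U$ is the closure of $U$ in $P_k$, then $N' = r^{-1}(\tube{\bar U}_P)$ is open in $\B^n_V$ and contains $y$.
It therefore contains all the rational points of the fibre $\B^n_{\cH(x)}$ that are close enough to $y$.
As $\cO_{V,x}$ has dense image in $\cH(x)$, we can choose $b \in \cO_{V,x}^n$ such that $b(x)$ is one of these points and $|b_i(x) - T_i(y)| < 1$ for all $i$.
By Lemma \ref{bounded}, applied to the functions $T_i$ on $W$, we have $|b_i| \leq 1$ near $x$.
Thus $b$ is a section of $\B^n_V$ near $x$.
It maps $x$, and hence a neighborhood of $x$, into $N'$.
We set $s = r \circ b$.

The inclusion $U \to \bar U \times_{Q_k} U$ is a section of a separated morphism and has dense image, so it is surjective.
If $a$ is an $L$-point of $\tube{U}_Q$, then $\widetilde{s(a)}$ lies in $\bar U$ and maps to $\tilde a \in U(\tilde L)$.
Hence it lies in $U$ and equals $\tilde a$.
\end{pf}

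\section{The overconvergent site}

From now on, we fix a formal scheme $S$ and a good embedding $X \subset P$ into a formal $S$-scheme which is proper and smooth at $X$.

We recall the site $\mathrm{AN}^\dagger(X/S)$ in its concrete form (\cite{LeStum06}, section 4).
An object $(U, V)$ consists of an $X$-scheme $U$, a good embedding $U \subset Q$ over $S$ and a morphism of analytic spaces $\lambda : V \to Q_K$.
Its tube is $\tube{U}_V = \lambda^{-1}(\tube{U}_Q)$, and points of $V$ are reduced through $\lambda$.
A morphism $(U', V') \to (U, V)$ consists of an $X$-morphism $g : U' \to U$ and the germ along $\tube{U'}_{V'}$ of an $S_K$-morphism $u$ to $V$, such that $\widetilde{u(a)} = g(\tilde a)$ for all $L$ and all $L$-points $a$ of $\tube{U'}_{V'}$.
The coverings of $(U, V)$ are given by families of open subsets of $V$ which cover the tube.

Let $\cO^\dagger_V$ be the sheaf-theoretic restriction of $\cO_V$ to $\tube{U}_V$.
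It is a coherent ring when $V$ is good along the tube, since matrices extend locally and restriction is exact.
A morphism of the site induces a morphism of ringed tubes, and we write $u^\dagger$ for the pull-back of modules.
The structural sheaf is $\cO^\dagger_{X/S} : (U, V) \mapsto \Gamma(\tube{U}_V, \cO^\dagger_V)$, and $\Mod(X/S)$ is the category of finitely presented modules over it.

For $V'$ open in $V$, the object $(U, V')$ depends only on its tube, and coverings are just open coverings of tubes.
Hence an $\cO^\dagger_{X/S}$-module $E$ amounts to a family of $\cO^\dagger_V$-modules $E_V$, its \emph{realizations}, with transitive maps $u^\dagger E_V \to E_{V'}$ which are bijective for open inclusions.
Cokernels are computed on each tube.

\begin{lem} \label{crystal}
A module $E$ is finitely presented if and only if each $E_V$ is finitely presented and all the maps $u^\dagger E_V \to E_{V'}$ are bijective.
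\end{lem}

\begin{pf}
A finite presentation of $E$ over $(U, V)$ is a finite presentation of $E_V$ which induces a presentation of $E_{V'}$ for each $u : (U', V') \to (U, V)$.
Since $u^\dagger$ is right exact, this last condition says that $u^\dagger E_V \simeq E_{V'}$.
\end{pf}

\begin{lem} \label{product}
If $U$ is an $X$-scheme and $U \subset Q$ a good embedding over $S$, the graph embedding $U \subset Q \times_S P$ is good.
\end{lem}

\begin{pf}
In \cite{LeStum06}, the base is treated as an object $(S_k, S_K)$, so that $S_K$ is good.
It then suffices to take a fibre product of affinoid neighborhoods.
The appendix removes this assumption on $S$, which is used nowhere else.
\end{pf}

\begin{prop} \label{cover}
Every object $(U, V)$ has locally a morphism to $(X, P_K)$.
\end{prop}

\begin{pf}
The projection $Q \times_S P \to Q$ is proper and smooth at $U$ by base change.
If $s$ is a local section as in Theorem \ref{section}, then $\mathrm{pr}_2 \circ s \circ \lambda$, together with $U \to X$, is such a morphism.
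\end{pf}

We embed $X$ diagonally in the $m$-fold product $P^m$ over $S$.
By Lemma \ref{product}, $(X, P^m_K)$ is an object of the site; it is the $m$-fold product of $(X, P_K)$.
We write $\cO^\dagger_{P^m}$ and $E_{P^m}$ for the corresponding realizations, and $p_i$, $p_{ij}$ for the projections.
As $\bar X$ is separated over $S_k$, it is closed in $P^m$, and the diagonal is a closed subspace of the open subset $\tube{\bar X}_{P^m}$.
We denote its ideal by $\cI$.

\section{Coherent sheaves} \label{coh}

This section translates between Berkovich spaces and rigid spaces, and is used only in Corollary \ref{isoc}.
We assume here that $P$ is quasi-compact.
The space $Y = \tube{\bar X}_{P^m}$ is then locally compact and countable at infinity, hence paracompact, and $\tube{X} = \tube{X}_{P^m}$ is a closed subset.

A \emph{strict neighborhood} in Berthelot's sense is an admissible open subset of the rigid space $Y^{\mathrm{rig}}$ which forms an admissible covering together with $(Y \setminus \tube{X})^{\mathrm{rig}}$.
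His coherent $j^\dagger \cO$-modules are the coherent modules on strict neighborhoods, objects and morphisms being taken up to shrinking (\cite{Berthelot96}, 2.1.10).

\begin{lem} \label{dictionary}
The category of coherent $j^\dagger \cO$-modules and that of coherent $\cO^\dagger_{P^m}$-modules are both equivalent, by restriction, to $\varinjlim \mathrm{Coh}(N)$, where $N$ runs through the good open neighborhoods of $\tube{X}$ in $Y$.
\end{lem}

\begin{pf}
Open coverings give admissible coverings, and $\mathrm{Coh}(N) \simeq \mathrm{Coh}(N^{\mathrm{rig}})$ (\cite{Berkovich93}, 1.3.4 and 1.6).
So each $N^{\mathrm{rig}}$ is a strict neighborhood, and we must see that any strict neighborhood $V$ contains one of them.
Cover $Y$ by a locally finite family of affinoid domains.
By admissibility, after a finite subdivision of each, every member has all its rigid points in $V$, or all of them outside $\tube{X}$.
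A member of the second kind does not meet $\tube{X}$, because a non-empty strict analytic domain has a rigid point.
Removing these members from the good locus of $Y$ leaves a suitable $N$.

We turn to $\cO^\dagger_{P^m}$.
Restriction commutes with $\mathcal H\mathrm{om}$ of coherent modules.
Moreover, the sections of a sheaf on a closed subset of a paracompact space are the germs of sections on its neighborhoods (\cite{Godement58}, II.3.3.1).
This gives full faithfulness.
A coherent $\cO^\dagger_{P^m}$-module extends locally, since a presentation matrix does.
Choose a locally finite family of compact sets $C_\alpha \subset Y$ whose interiors cover $\tube{X}$, with an extension $\cF_\alpha$ near each $C_\alpha$.
As above, the transition isomorphisms extend to maps $\theta_{\alpha\beta}$ near $C_\alpha \cap C_\beta \cap \tube{X}$, and we take $\theta_{\alpha\alpha} = \mathrm{Id}$.
The points of $C_\alpha \cap C_\beta \cap C_\gamma$ where the relation $\theta_{\alpha\beta}\theta_{\beta\gamma} = \theta_{\alpha\gamma}$ is undefined or false on stalks form a closed set disjoint from $\tube{X}$.
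After removing this locally finite family of closed sets, the restrictions of the $\cF_\alpha$ to the interiors of the $C_\alpha$ glue.
\end{pf}

\section{Stratifications}

An \emph{overconvergent stratification} on an $\cO^\dagger_P$-module $\cF$ is an isomorphism $\epsilon : p_2^\dagger \cF \simeq p_1^\dagger \cF$ on $\tube{X}_{P^2}$ such that $p_{12}^\dagger \epsilon \circ p_{23}^\dagger \epsilon = p_{13}^\dagger \epsilon$ on $\tube{X}_{P^3}$.
For $E \in \Mod(X/S)$, Lemma \ref{crystal} provides one on $E_P$, namely $p_2^\dagger E_P \simeq E_{P^2} \simeq p_1^\dagger E_P$.

The direct image $p_{X/S*}E$ is a sheaf on $S_K$.
Its sections on an open subset $O$ are the compatible families of sections of $E$ on the objects whose tube lies over $O$.

\begin{prop} \label{descent}
The functor $E \mapsto (E_P, \epsilon)$ is an equivalence from $\Mod(X/S)$ to coherent $\cO^\dagger_P$-modules with an overconvergent stratification.
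The sections of $p_{X/S*}E$ on $O$ are the sections $\sigma$ of $E_P$ above $O$ such that $\epsilon(p_2^\dagger \sigma) = p_1^\dagger \sigma$.
\end{prop}

\begin{pf}
Let $(\cF, \epsilon)$ be given.
Two morphisms $u_1, u_2$ from an object to $(X, P_K)$ define a morphism to $(X, P^2_K)$, and so an isomorphism $(u_1, u_2)^\dagger \epsilon : u_2^\dagger \cF \simeq u_1^\dagger \cF$.
These isomorphisms are transitive by the cocycle condition.
Now let $u$ run through all the morphisms from open parts of $(U, V)$ to $(X, P_K)$.
Their domains cover the tube by Proposition \ref{cover}, so the $u^\dagger \cF$ glue to a finitely presented $\cO^\dagger_V$-module $E_V$.
This construction commutes with pull-back and returns $(\cF, \epsilon)$ on $(X, P_K)$.
By Lemma \ref{crystal}, it is a quasi-inverse.
In the same way, a section $\sigma$ extends to a compatible family, necessarily given by the $u^\dagger \sigma$, exactly when $\epsilon(p_2^\dagger \sigma) = p_1^\dagger \sigma$.
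\end{pf}

The retraction now gives an identity principle.

\begin{prop} \label{identity}
Let $\cF$ be a coherent $\cO^\dagger_{P^m}$-module and $\cG$ a coherent $\cO^\dagger_P$-module.
Let $\delta : \cF \to p_1^\dagger \cG$ be a linear map, defined on the part of $\tube{X}_{P^m}$ above an open subset $O$ of $S_K$.
If $\delta$ vanishes modulo $\cI^n$ for all $n$, then $\delta = 0$.
\end{prop}

\begin{pf}
Let $z \in \tube{X}_{P^m}$ lie above $O$, and choose a chart $P_0$ of $P \to S$ at $\tilde z \in X$, with retraction $r$.
Let $Z = \mathcal M(C)$ be an affinoid domain of $\tube{X}_{P^m} \cap P^m_{0K}$ which contains $z$ and lies above $O$.
Let $b_j$ be the coordinate vector of $p_j : Z \to P_{0K}$.
We have $|b_j - b_1| < 1$ on $Z$.
By Lemma \ref{newton}, the formulas
$$
h_j = r\big(b_1 + t(b_j - b_1)\big), \qquad j = 1, \ldots, m,
$$
therefore define an $S_K$-morphism $h : \B^1_Z \to \tube{X}_{P^m}$.
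It factors through the diagonal at $t = 0$, it is the inclusion of $Z$ at $t = 1$, and $h_1 = p_1$ does not depend on $t$.

Let $G$ be the finite $C$-module given by the pull-back of $p_1^\dagger \cG$ to $Z$.
The target of $h^\dagger \delta$ is given by $G \otimes_C C\{t\}$, which is the module $G\{t\}$ of restricted power series with coefficients in $G$ (\cite{BGR84}, 3.7.3, Proposition 6).
Since $h$ pulls $\cI$ back into $(t)$, the image of $h^\dagger \delta$ lies in $\bigcap_n t^n G\{t\} = 0$.
Setting $t = 1$, we see that the pull-back of $\delta$ to $Z$ vanishes.
By the faithful flatness in (b), so does the stalk of $\delta$ at $z$.
\end{pf}

\section{Crystals and connections} \label{conn}

We now assume that $K$ has characteristic zero, and recall what the Taylor series of a connection is.
At each point of $\tube{X}_P$, the module $\Omega^1 = \Omega^1_{P_K/S_K}$ is free and the maps $\mathrm{Sym}^n \Omega^1 \to \cI^n/\cI^{n+1}$ (for $m = 2$) are bijective.
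Indeed, this holds on a chart, hence on its generic fibre, and it descends by (b).
The usual formal calculus thus applies (\cite{BerthelotOgus78}, Theorem 2.15).
An integrable connection $\nabla$ relative to $S_K$ on an $\cO^\dagger_P$-module $\cF$ is the same as a compatible family of isomorphisms
$$
\epsilon^{(n)} : p_2^\dagger \cF/\cI^{n+1} \simeq p_1^\dagger \cF/\cI^{n+1}, \qquad \epsilon^{(0)} = \mathrm{Id},
$$
satisfying the cocycle condition modulo $\cI^{n+1}$ on $\tube{X}_{P^3}$.
In local coordinates $t_i$, with $\tau_i = p_2^* t_i - p_1^* t_i$, one has
$$
\epsilon^{(n)}(p_2^\dagger \sigma) = \sum_{|\nu| \leq n} \frac{\tau^\nu}{\nu!} \, p_1^\dagger \big(\nabla(\partial/\partial t)^\nu \sigma\big).
$$
Horizontal maps and sections are those compatible with all the $\epsilon^{(n)}$.
The category of these modules is denoted by $\mathrm{MIC}(X, P/S)$.

The Taylor series \emph{converges on a strict neighborhood} of $X$ in $P^2$, and $\nabla$ is called \emph{overconvergent}, if all the $\epsilon^{(n)}$ are induced by one isomorphism $\epsilon : p_2^\dagger \cF \simeq p_1^\dagger \cF$ of $\cO^\dagger_{P^2}$-modules.
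No cocycle condition is imposed on $\epsilon$.
For $E \in \Mod(X/S)$, the stratification of $E_P$ induces such a connection.

\begin{thm}[Le Stum] \label{main}
Let $K$ have characteristic zero, and let $X \subset P$ be a good embedding over $S$, with $P \to S$ proper and smooth at $X$.
\begin{enumerate}
\item The functor $\Mod(X/S) \to \mathrm{MIC}(X, P/S)$, $E \mapsto (E_P, \nabla)$, is fully faithful.
Its essential image is formed by the coherent modules with an overconvergent integrable connection.
\item For $E \in \Mod(X/S)$, the sheaf $p_{X/S*}E$ is the direct image on $S_K$ of $E_P^{\nabla = 0}$.
\end{enumerate}
\end{thm}

\begin{pf}
By Proposition \ref{descent}, we may replace $\Mod(X/S)$ with coherent modules endowed with an overconvergent stratification.
The functor is then visibly faithful.
Let $\varphi$ be a horizontal map between two such modules, and $\sigma$ a horizontal section of one of them above an open subset of $S_K$.
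Let $\epsilon'$ be an isomorphism inducing the Taylor series of an overconvergent integrable connection on a coherent module.
Each of the differences
$$
\epsilon \circ p_2^\dagger \varphi - p_1^\dagger \varphi \circ \epsilon, \qquad
\epsilon(p_2^\dagger \sigma) - p_1^\dagger \sigma, \qquad
p_{12}^\dagger \epsilon' \circ p_{23}^\dagger \epsilon' - p_{13}^\dagger \epsilon'
$$
vanishes modulo all the powers of $\cI$.
They are all zero by Proposition \ref{identity}, a section being a linear map from $\cO^\dagger_{P^2}$.
The first vanishing gives fullness, the second gives assertion 2, and the third gives the essential image.
\end{pf}

\begin{cor} \label{isoc}
If moreover $P$ is quasi-compact, there is a canonical equivalence $\Mod(X/S) \simeq \mathrm{Isoc}^\dagger(X/S)$.
\end{cor}

\begin{pf}
Since $\bar X$ is proper over $S_k$, Berthelot's category is that of coherent $j^\dagger \cO$-modules on $\tube{\bar X}_P^{\mathrm{rig}}$ with an overconvergent integrable connection (\cite{Berthelot96}, 2.2.5 and 2.3).
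Such a connection is a family $(\epsilon^{(n)})$ as above, induced by some $\epsilon$, with $j^\dagger \cO$ in place of $\cO^\dagger$.
These data and conditions involve only linear maps of coherent modules for $m \leq 3$, pull-backs, and reduction modulo powers of $\cI$.
They are therefore preserved by the equivalences of Lemma \ref{dictionary}, and Theorem \ref{main} applies.
\end{pf}

\textbf{Remark : } By Lemma \ref{crystal}, these equivalences commute with pull-back along morphisms of embeddings.
Berthelot's theorem that his category does not depend on $P$ was not used and, as in \cite{LeStum06}, it follows.

\section*{Appendix: bases that are not good}

We prove Lemma \ref{product} for an arbitrary $S$.
Let $z \in \tube{U}_{Q \times_S P}$, let $y$ be its image in $P_K$ and let $Y = \overline{\{\tilde y\}}$.

We first show that $Y$ is separated over $k$.
Suppose that a valuation ring $R$ of $\widetilde{\cH(y)}$ has centers in two affine open subsets $P_1$ and $P_2$.
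By the valuative criterion, it is enough to show that the first center lies in $P_2$.
Write $P_1 \cap P_2 = \bigcup D(g_j)$ with finitely many $g_j \in \cO(P_1)$.
Choose affinoid neighborhoods $W_i$ of $y$ in $P_{iK}$, both contained in one affinoid neighborhood of $y$ in $P_K$.
Then $W = W_1 \cap W_2$ is a closed subspace of $W_1 \times W_2$, and $\max |g_j| = 1$ at each of its points.
The reduction map of the affinoid space $W$ is surjective (\cite{Berkovich90}, 2.4.4), so $\sum \tilde h_j \tilde g_j = 1$ for some $h_j \in \cO(W)$ with $|h_j| \leq 1$.
Lemma \ref{integral}, applied to $P_1 \times_{\mathcal V} P_2$, gives $\widetilde{h_j(y)} \in R$.
Hence some $\widetilde{g_j(y)}$ is a unit of $R$, as required.

Now $Z = \overline{\{\tilde z\}} \subset Q_k \times_{S_k} Y$ is proper over $Q_k$.
It is therefore closed in the separated $Q_k$-scheme $Q_k \times_k Y$, and hence in $Q \times_{\mathcal V} P$.
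Since $Q \times_S P \to Q \times_{\mathcal V} P$ is an immersion, the neighborhood $\tube{Z}_{Q \times_S P}$ of $z$ is a closed subspace of the open subset $\tube{Z}_{Q \times_{\mathcal V} P}$ of $Q_K \times P_K$.
This last space is good at $z$, and the lemma follows. $\Box$

\end{document}
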